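\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Kbar}{\overline K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\fq}{\mathfrak q}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Galois groups of grand orbits]{Finite index theorems for Galois groups of grand orbits of unicritical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a curve over $\Qbar$, and let $f(x)=x^d+c\in K[x]$ be non-isotrivial, of any degree $d\ge2$. The grand orbit of a finite subset of $K$ is made up of preimage trees, usually infinitely many. We show that the Galois group of the entire grand orbit has finite index in its natural symmetry group if and only if the grand orbit avoids the critical point. For the grand orbit of the critical point, we determine the Galois group over $\Qbar(c)$ exactly. The finite index theorem of Bridy, Doyle, Ghioca, Hsia and Tucker for a single tree is a consequence.
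\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $K$ be a field of characteristic $0$ containing the group $\mu_d$ of $d$th roots of unity, and let $f(x)=x^d+c\in K[x]$ with $d\ge2$. For $\beta\in K$, let $G_\infty(\beta)$ be the Galois group of the field generated by all iterated preimages of $\beta$. It is a subgroup of the infinite iterated wreath product $[C_d]^\infty$ of the cyclic group of order $d$.

Bridy, Doyle, Ghioca, Hsia and Tucker \cite[Theorem 1.1]{BDGHT} considered the case where $K$ is the function field of a curve over $\Qbar$, $c$ is nonconstant, and $d$ is a prime power. They proved that $G_\infty(\beta)$ has finite index exactly when $\beta$ is neither periodic nor postcritical. They also treated finitely many trees at once, and in \cite{BDGHT2} they allowed higher transcendence degree. See \cite{BT} for cubic polynomials and \cite{HT} for preperiodic $\beta$ over number fields.

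The Kummer theory of abelian varieties, due to Bashmakov and Ribet \cite{Ribet}, describes the Galois action on the whole division hull of a finitely generated group; Pink \cite{Pink} did the same for Drinfeld modules. The dynamical counterpart of a division hull is the \emph{grand orbit}
\[
\Gamma(B)=\{x\in\Kbar: f^m(x)=f^n(\beta)\text{ for some }m,n\ge0\text{ and }\beta\in B\}
\]
of a finite set $B\subset K$. In general it contains infinitely many disjoint preimage trees, and finite index on every finite union of them does not bound the index on $\Gamma(B)$. In this paper we solve the finite index problem for $\Gamma(B)$.

From now on $K=\Qbar(X)$, where $X$ is a smooth projective irreducible curve, $c\in K\setminus\Qbar$, and $d\ge2$ is arbitrary. We put $a_n=f^n(0)$. A point is \emph{postcritical} if it equals some $a_n$ with $n\ge1$, and \emph{wandering} if its forward orbit is infinite. Let $A(B)$ be the group of permutations of $\Gamma(B)$ that fix $B$ pointwise and commute with $f$ and with multiplication by $\mu_d$. It contains
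\[
G(B)=\Gal(K(\Gamma(B))/K).
\]

\begin{thm}\label{main}
For every finite set $B\subset K$, the following are equivalent:
\begin{enumerate}
\item The grand orbit $\Gamma(B)$ does not contain the critical point $0$.
\item The group $G(B)$ has finite index in $A(B)$.
\end{enumerate}
\end{thm}

The obstruction at the critical point can be described completely. The group $A(0)$ is a product of copies of $[C_d]^\infty$, one for each of the trees rooted at $0$ and at the points $\zeta a_m$ with $m\ge1$ and $1\neq\zeta\in\mu_d$. Level $n$ of the tree rooted at $\gamma$ carries a character $\chi_{\gamma,n}$ with values in $\mu_d$, which for $d=2$ is the sign (see Section~\ref{wreath}).

\begin{thm}\label{critical}
Let $K=\Qbar(c)$. Then $G(0)$ is the subgroup of $A(0)$ defined by
\begin{equation}\label{relations}
\chi_{\zeta a_m,n}=\chi_{\zeta^{-1}a_n,m}\quad(1\le m<n),\qquad \chi_{\zeta a_n,n}=\chi_{0,n}\quad(n\ge1),
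\end{equation}
where $\zeta$ runs over $\mu_d\setminus\{1\}$.
\end{thm}

Restricting to a single tree, we recover \cite[Theorem 1.1]{BDGHT} in every degree, and we obtain the exact index along a forward orbit.

\begin{cor}\label{cor}
Let $\beta\in K$.
\begin{enumerate}
\item[(a)] The index of $G_\infty(\beta)$ in $[C_d]^\infty$ is finite if and only if $\beta$ is neither periodic nor postcritical.
\item[(b)] Suppose $\beta$ is wandering and $0\notin\Gamma(\beta)$. For all large $m$, the index of $G_\infty(f^m(\beta))$ equals $d^m[A(\beta):G(\beta)]$, while $G_\infty(\zeta f^m(\beta))=[C_d]^\infty$ for $1\ne\zeta\in\mu_d$.
\end{enumerate}
\end{cor}

As in \cite{Stoll,BT,BDGHT}, we produce Galois elements from primitive divisors. For one tree it is enough to study $f^n(0)-\beta$ as $n\to\infty$. Here we need, for all but finitely many \emph{pairs} $(m,n)$, a simple zero of $f^n(0)-\zeta f^m(\beta)$ that is shared with no earlier function of this kind. When $|n-m|$ is large, one term is small compared with the other, and Yamanoi's theorem \cite{Yamanoi} applies. When $n-m$ is bounded, that theorem gives no information. This range is the main difficulty. In it we construct the zeros analytically, at suitably chosen places of a number field.

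\begin{rem}
We do not obtain an explicit bound for the index in Theorem~\ref{main}. We also prove nothing over number fields or in positive characteristic.
\end{rem}

\section{Wreath products}\label{wreath}

Suppose $\gamma\in K$ is neither periodic nor postcritical. The sets $f^{-n}(\gamma)$ are the levels of a $d$-ary rooted tree, in which the children of each vertex form a free $\mu_d$-orbit. The automorphisms of this tree that commute with $\mu_d$ form a group $W_\gamma\cong[C_d]^\infty$. A \emph{rotation} at a vertex $y$ of level $n-1$ is a permutation of level $n$ that multiplies the children of $y$ by an element of $\mu_d$ and fixes the other points.

Choose representatives $x_1,\dots,x_k$ for the $\mu_d$-orbits on level $n$. For $\pi\in W_\gamma$ write $\pi(x_i)=\eta_ix_{i'}$ with $\eta_i\in\mu_d$, and set $\chi_{\gamma,n}(\pi)=\prod_i\eta_i$. This character does not depend on the choices, and $(\chi_{\gamma,n})_n$ maps $W_\gamma$ onto $\prod_{n\ge1}\mu_d$. We have
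\begin{equation}\label{P}
P_{\gamma,n}:=a_n-\gamma=\prod_{f^{n-1}(y)=\gamma}(c-y)=\pm(x_1\cdots x_k)^d,
\end{equation}
so on Galois elements $\chi_{\gamma,n}$ is the Kummer character of $P_{\gamma,n}$.

In each of the following cases, $\Gamma(\beta)$ is the disjoint union of $\{f^m(\beta):m\ge1\}$ and of the trees with the listed \emph{roots}. Here $\zeta$ runs over $\mu_d\setminus\{1\}$.
\begin{itemize}
\item If $\beta$ is wandering and $0\notin\Gamma(\beta)$, the roots are $\beta$ and the $\zeta f^m(\beta)$ with $m\ge0$.
\item If $\beta$ is periodic, the roots are the finitely many points $\zeta f^m(\beta)$.
\item If $\beta=0$, the roots are $0$ and the $\zeta a_m$ with $m\ge1$.
\end{itemize}
If $B$ consists of such points, with distinct grand orbits, then $A(B)=\prod_\gamma W_\gamma$, the product being over all roots.

A \emph{layer} is a pair $(\gamma,n)$ with $\gamma$ a root and $n\ge1$. We will arrange the layers in a sequence in which $(\gamma,n)$ always precedes $(\gamma,n+1)$. Let $L$ be the field generated over $K$ by the sets $f^{-n'}(\gamma')$ with $(\gamma',n')$ earlier than $(\gamma,n)$. We call $(\gamma,n)$ \emph{maximal} if $\Gal(L(f^{-n}(\gamma))/L)$ contains all rotations, that is, if it is $\mu_d^{d^{n-1}}$.

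\begin{prop}\label{index}
If all but finitely many layers are maximal, then $[A(B):G(B)]<\infty$.
\end{prop}
\begin{proof}
On the first $k$ layers, the index is the product of the indices contributed by the individual layers, so it is bounded in $k$. As $G(B)$ is closed, we may pass to the inverse limit.
\end{proof}

\section{Necessary conditions}

\begin{prop}\label{necessary}
The group $G(0)$ satisfies \eqref{relations}. If $0\in\Gamma(B)$, then $[A(B):G(B)]=\infty$.
\end{prop}
\begin{proof}
Constants are $d$th powers in $K$, so the relations follow from \eqref{P} and the identities
\[
a_n-\zeta a_m=-\zeta(a_m-\zeta^{-1}a_n),\qquad a_n-\zeta a_n=(1-\zeta)a_n.
\]
They define a subgroup of infinite index in $A(0)$. Suppose $0\in\Gamma(B)$. Every element of $A(B)$ fixes $0$, the only fixed point of $\mu_d$. Restriction maps $A(B)$ onto the pointwise stabilizer of $B\cap\Gamma(0)$ in $A(0)$, which has finite index, and it maps $G(B)$ into $G(0)$.
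\end{proof}

\section{Height Estimates}

For $z\in K$ let $h(z)$ be the degree of $z$ as a function on $X$, and let $\hh(z)=\lim d^{-n}h(f^n(z))=h(z)+O(1)$. Both heights extend to $\Kbar$. By \cite{Baker}, each finite extension of $K$ has only finitely many points with $\hh$ below some positive constant. In particular $\hh(z)>0$ if $z$ is wandering.

\begin{lem}\label{mult}
Let $\gamma\in K$ be neither periodic nor postcritical, and let $t\in X(\Qbar)$ not be a pole of $c$ or $\gamma$. Then $\ord_t(a_n-\gamma)$ is bounded for $n\ge1$.
\end{lem}
\begin{proof}
Let $\mathfrak m$ be the maximal ideal at $t$. If $\gamma$ is not periodic modulo $\mathfrak m^{e+1}$, then $\ord_t(a_n-\gamma)>e$ for at most one $n$. We may therefore assume that an iterate $\Psi$ of $f$ fixes $\gamma$ modulo $\mathfrak m$, with multiplier $\lambda\in\Qbar$ either equal to $1$ or not a root of unity. Put $e=\ord_t(\Psi(\gamma)-\gamma)$. For $j\ge1$,
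\[
\Psi^j(\gamma)-\gamma\equiv(1+\lambda+\dots+\lambda^{j-1})(\Psi(\gamma)-\gamma)\not\equiv0\pmod{\mathfrak m^{e+1}}.\qedhere
\]
\end{proof}

\begin{lem}\label{simple}
Fix $\beta\in K$ with $0\notin\Gamma(\beta)$, and $\zeta\in\mu_d$. The number of simple zeros of $a_n-\zeta f^m(\beta)$ is $(1+o(1))d^n\hh(0)$ as $n-m\to\infty$. If $\beta$ is wandering and $\zeta\ne1$, it is $(1+o(1))d^m\hh(\beta)$ as $m-n\to\infty$ with $n\geq 1$.
\end{lem}
\begin{proof}
We use the following case of \cite[Theorem 2]{Yamanoi}. If $x,b_1,\dots,b_q$ are distinct rational functions on a curve of genus $g$, with $q\ge3$, then
\[
(q-3)\deg x\le\sum_i\#\{x=b_i\}+C(q)\bigl(\max_i\deg b_i+g+1\bigr).
\]
Let $w\in K$ not be postcritical, let $k\ge2$, and let the $b_i$ be the $d^k$ points of $f^{-k}(w)$. They generate an extension of $K$ of degree $O_k(1)$. Its genus, the degrees of the $b_i$, and the number of points where two $b_i$ agree or one has a pole are all $O_k(h(w)+1)$. So for $x\in K$ with $f^k(x)\ne w$, the function $f^k(x)-w$ has at least $(d^k-3)h(x)-O_k(h(w)+1)$ distinct zeros.

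With $x=a_{n-k}$ and $w=\zeta f^m(\beta)$ this gives $(1-3d^{-k})d^n\hh(0)-O_k(d^m)$ distinct zeros, out of $d^n\hh(0)+O(d^m)$ counted with multiplicity. Since $k$ is arbitrary, the first claim follows. For the second, take $x=f^{m-k}(\beta)$ and $w=\zeta^{-1}a_n$.
\end{proof}

\begin{lem}\label{dense}
If $z_1,\dots,z_k\in K$ are wandering and have distinct grand orbits, then the orbit of $(z_1,\dots,z_k)$ under $(f,\dots,f)$ is Zariski dense in $\mathbb A^k_{\Kbar}$.
\end{lem}
\begin{proof}
Otherwise some point of the orbit lies on a proper periodic irreducible subvariety. Since $f$ is not conjugate to a power map or to $\pm$ a Chebyshev polynomial, Medvedev and Scanlon \cite{MS} show that such a subvariety satisfies an equation $x_i=\text{(periodic point)}$, or an equation $x_j=g(x_i)$ with $i\ne j$ and $g$ a nonconstant polynomial commuting with an iterate $\Psi$ of $f$. It suffices to show that $g=f^e$ for some $e\ge0$.

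Choose $w$ in the backward orbit of $0$ with $g'(w)\ne0$. For large $n$ the polynomial $\Psi^n\circ g=g\circ\Psi^n$ is critical at $w$, so $g(w)$ also lies in the backward orbit of $0$. As $\hh(g(w))=\deg g\cdot\hh(w)$, we get $\deg g=d^e$. Now $g$ and $f^e$ are right composition factors of equal degree of $\Psi^n\circ g$, so $g=\ell\circ f^e$ with $\ell(x)=ax+b$. Then $\ell$ commutes with $\Psi$. Comparing the second highest coefficients gives $b=0$, and evaluating at $0$ gives $a=1$.
\end{proof}

We next recall some facts about specialization, for which a general reference is \cite{FG}. Let $F\supset\mu_d$ be a number field over which $X$, and the finitely many functions and points under discussion, are defined. For each place $v$ of $F$, fix an embedding $\Qbar\subset\C_v$, and let $X_v$ be the complex or Berkovich analytification of $X$ over $\C_v$. For $z\in F(X)$, the function
\[
g_z=g_{z,v}=\lim_{n\to\infty}d^{-n}\log^+|f^n(z)|_v
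\]
is continuous and subharmonic away from the poles of $c$ and $z$. Uniformly in $z$, we have $g_z=\log^+|z|_v+O(1+\log^+|c|_v)$.

For $t\in X(\Qbar)$ not such a pole, let $h_z(t)$ be the canonical height of $z(t)$ for $x^d+c(t)$. It is the usual weighted sum over $v$ of the averages of $g_{z,v}$ over the conjugates of $t$, and it vanishes exactly when $z(t)$ is preperiodic. If $h_X\ge0$ is a Weil height of degree $1$ on $X$, then by \cite[Theorems 3.1 and 4.1]{CS}
\begin{equation}\label{CS}
h_z\ll1+h_X,\qquad h_z(t)/h_X(t)\to\hh(z)\ \text{ as }h_X(t)\to\infty.
\end{equation}
For wandering $z$, the height $h_z$ comes from a semipositive adelic metric on an ample $\mathbb Q$-divisor and has infinitely many zeros \cite{FG}.

\begin{prop}\label{gap}
Let $\beta_0=0,\beta_1,\dots,\beta_s\in K$ be wandering points with distinct grand orbits, and write $h_i=h_{\beta_i}$. There is $\epsilon>0$ such that, for all but finitely many $t\in X(\Qbar)$ and all $i\ne l$,
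\[
\max(h_i(t),h_l(t))\ge\epsilon\max(1,h_0(t),\dots,h_s(t)).
\]
\end{prop}
\begin{proof}
By \eqref{CS}, we need only exclude a sequence of distinct points along which $h_i+h_l\to0$. As in the proof of \cite[Theorem 5.2]{BDGHT}, such a sequence makes $h_i$ and $h_l$ proportional, by \cite[Proposition 3.4.2]{CL}. Then \cite[Theorem B]{FG} gives nonconstant polynomials $R,\tau,\pi$ over $K$ and an integer $N\ge1$ such that $\tau\circ f^N=R\circ\tau$, $\pi\circ f^N=R\circ\pi$, and $\tau(f^a(\beta_i))=\pi(f^b(\beta_l))$ for some $a,b\ge0$. So the orbit of $(\beta_i,\beta_l)$ lies on finitely many curves, contrary to Lemma~\ref{dense}.
\end{proof}

\section{Eventual Stability}

Let $\partial$ denote the derivation $d/dc$ of $\Kbar$. The next proof rests on Gleason's observation that $\partial a_n\equiv1\pmod d$.

\begin{prop}\label{stable}
Let $\gamma\in K$ be non-periodic, with $0\notin\Gamma(\gamma)$. Then the number of irreducible factors of $f^n(x)-\gamma$ over $K$ is bounded.
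\end{prop}
\begin{proof}
For $d=2$ this is contained in \cite[Theorem 1.3]{BDGHT}, so let $d\ge3$. If the claim fails, there is a backward orbit $\alpha_0=\gamma,\alpha_1,\dots$ such that $f(x)-\alpha_n$ is reducible over $L_n=K(\alpha_n)$ for infinitely many $n$. For these $n$, the function $c-\alpha_n$ is a proper power in $L_n$. The $\alpha_n$ are distinct and $\hh(\alpha_n)\to0$, so $[L_n:K]\to\infty$.

For large $n$, the norm of $c-\alpha_n$ to $K$ has a pole at every pole of $c$ or $\gamma$, of order at least $[L_n:K]$ at the poles of $c$. Elsewhere its order is at most that of $a_{n+1}-\gamma$, by \eqref{P}. By Lemma~\ref{mult}, along a subsequence of our $n$ we can choose zeros $s_n$ of $c-\alpha_n$, on the curves of the $L_n$, lying over distinct points $t_n\in X(\Qbar)$.

At $t_n$ we have $a_{n+1}=\gamma$, so $h_0(t_n)\to0$ by \eqref{CS}. There are only finitely many points at which both $0$ and $\gamma$ become periodic: this is clear if $\gamma$ is preperiodic, and otherwise follows from Proposition~\ref{gap}. So we may assume that $0$ is not periodic at $t_n$, and that $c$ is unramified there. Then none of $\alpha_1,\dots,\alpha_n$ vanishes at $s_n$, and $L_n/\Qbar(c)$ is unramified at $s_n$. Since $s_n$ is a multiple zero of $c-\alpha_n$, for $i\le n$ we get
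\begin{equation}\label{tangent}
\alpha_i=a_k\quad\text{and}\quad\partial\alpha_i=\partial a_k\quad\text{at }s_n,\qquad k=n-i+1.
\end{equation}

Let $v$ lie over an odd prime factor of $d$ if there is one, and over $2$ otherwise. Since $d\ge3$, there is $\theta>1$ such that
\[
\kappa:=|d|_v\theta^{d-1}<|1-\zeta|_v\le1\qquad(1\ne\zeta\in\mu_d).
\]
Wherever $|a_k|_v<\theta$, we have $|a_j|_v<\theta$ for all $j\le k$. The recursion $\partial a_{j+1}=1+da_j^{d-1}\partial a_j$ then gives $|\partial a_k-1|_v\le\kappa$.

Fix a large $i$ with $L_i\ne L_{i-1}$. Let $\Xi$ be the finite set of points of the Berkovich curve of $L_i$ that $c$ maps to the Gauss point. As $i$ is large, $|\alpha_i|_v<\theta$ on $\Xi$. By the equidistribution theorem for small points \cite{Yuan}, the Galois orbits of the images of the $s_n$ on this curve equidistribute to the measure defined by the potential $g_{0,v}=d^{-1}\log^+|c|_v$. This measure charges every point of $\Xi$. Hence \eqref{tangent} gives $|\partial\alpha_i-1|_v\le\kappa$ on $\Xi$.

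A nontrivial automorphism of $L_i/L_{i-1}$ permutes $\Xi$ and multiplies $\alpha_i$ by some $\zeta\ne1$. So $|\zeta\partial\alpha_i-1|_v\le\kappa$ on $\Xi$ as well. Thus $|1-\zeta|_v\le\kappa$, a contradiction.
\end{proof}

\section{B\"ottcher coordinates}

The B\"ottcher coordinate of $f$ is
\[
\phi(x)=x\prod_{k\ge0}\bigl(1+c/f^k(x)^d\bigr)^{1/d^{k+1}}\in x\,\mathbb Q[c][[1/x]].
\]
It satisfies $\phi(f(x))=\phi(x)^d$ and $\phi(\zeta x)=\zeta\phi(x)$ for $\zeta\in\mu_d$, and $\phi(x)/x$ is a power series in $1/x$ and $c/x$ over $\Z[1/d]$. At a place $v$, call $x$ \emph{large} if $|x|_v>R_v\max(1,|c|_v)$. We choose $R_v\geq1$ so that on large $x$ the series converges, $\phi$ is injective, $f(x)$ is large, and $\log|\phi(x)|_v=g_x$. One can take $R_v=1$ for finite $v\nmid d$, and also for the absolute values attached to points of $X$; in these cases $\phi$ is an isometry. Some iterate of $z$ is large near any point where $g_z>0$.

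Let $\fq\in X(F)$ have local parameter $u$, and put $\lambda_z=\lim d^{-n}\max(0,-\ord_\fq f^n(z))$. At every $v$ we have $g_{z,v}=(\lambda_z+o(1))\log|1/u|_v$ near $\fq$. For almost all $v$, the expansions of $c$ and $z$ in $u$ have $v$-integral coefficients and are valid on the punctured residue disc $0<|u|_v<1$, and on this disc
\begin{equation}\label{disc}
g_{z,v}=\lambda_z\log|1/u|_v.
\end{equation}
Indeed, if $\lambda_z=0$, the iterates of $z$ are integral Laurent series with bounded pole order. If $\lambda_z>0$, some iterate is $\fq$-adically large, and its B\"ottcher coordinate is an integral Laurent series whose leading coefficient is a unit at almost all $v$.

The following lemma is a variant for families of results of Nguyen \cite{Nguyen} and Xie \cite{Xie}. We prove it by Mahler's method.

\begin{lem}\label{mahler}
Let $x_1,x_2,x_3\in F(X)$ be wandering, with distinct grand orbits, and large on a nonempty open subset of $X(\C_v)$. Let $0\neq e\in\Z^3$ have $e_1+e_2+e_3=0$. Then $\prod\phi(x_i)^{e_i}$ is not identically $1$ on this set.
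\end{lem}
\begin{proof}
Suppose it is. Write $1/x=\psi(1/\phi(x))$ with $\psi\in\mathbb Q[c][[T]]$. For $Q\in\Z[c][T_1,T_2,T_3]$ of degree at most $D$ in each $T_i$, expand $Q(\psi(T_1),\psi(T_2),\psi(T_3))=\sum q_\nu T^\nu$. The exponents $\nu$ of total degree less than $M$ lie in $O(M^2)$ cosets of $\Z e$, and the total degree is constant on each coset. So for some $M\gg D^{3/2}$ there is $Q\ne0$ such that the $q_\nu$ sum to zero over each of these cosets.

Put $y_i=f^N(x_i)$ and $R_N=(y_1y_2y_3)^DQ(1/y_1,1/y_2,1/y_3)$. The values $T_i=\phi(x_i)^{-d^N}$ satisfy $T^e=1$. Hence, on a fixed small disc and for $N$ large in terms of $D$,
\begin{equation}\label{tiny}
\log|R_N|_v\le\bigl(-\kappa D^{3/2}+O(D)\bigr)d^N,
\end{equation}
where $\kappa>0$ and the implied constant are independent of $D$ and $N$.

Choose $0\ne\Delta\in\mathcal O_F[c]$ such that each $\Delta x_i$ is integral over $\mathcal O_F[c]$. The norm of $\Delta^{3Dd^N}R_N$ to $F(c)$ lies in $\mathcal O_F[c]$. Its degree and the logarithms of the archimedean sizes of its coefficients are at most $O(Dd^N)$. It satisfies a bound of the form \eqref{tiny} on a fixed disc of the $c$-line, and therefore so do its coefficients. For large $D$, the product formula gives $R_N=0$ for all large $N$. This contradicts Lemma~\ref{dense}.
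\end{proof}

For the second lemma, let $v$ be finite and let $\xi\in X_v$ be a point of type~2. It has arbitrarily small neighborhoods consisting of $\xi$, open discs, and finitely many open annuli, all attached at $\xi$; see \cite{BPR}. Let $\cA$ be one of these annuli. Over a finite extension $E$ of $F_v$, it has a coordinate $u$ such that $\cA=\{0<-\log|u|<\delta_0\}$ and $|u|\to1$ at $\xi$.

For $R\in F(X)$, let $\|R\|_\delta$ be the absolute value of $R$ at the point of the skeleton where $-\log|u|=\delta$; thus $\|R\|_0=|R(\xi)|$. For $R\ne0$, the function $\log\|R\|_\delta$ is piecewise linear, with slopes at most $h(R)$ in absolute value. If $R$ has no poles in $\cA$, this function is convex and $\|R\|_\delta$ is the maximum of $|R|$ on the corresponding circle. For small $\delta\ge0$, Cauchy's estimate gives $\|\partial R\|_\delta\ll\|R\|_\delta$ uniformly in $R$.

Let $z\in F(X)$ satisfy $g_z(\xi)=0$, and suppose that $c$ and $z$ have no poles in $\cA$. The restriction $G(\delta)$ of $g_z$ to the skeleton is then convex, and
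\begin{equation}\label{lip}
G(0)=0,\qquad g_z(t)\le G(\delta)\le\hh(z)\delta\quad\text{ if }-\log|u(t)|=\delta.
\end{equation}

\begin{lem}\label{wild}
Let $w\in F(X)$ have no poles in $\cA$. Suppose that $g_w(\xi)>0$ and that $w$ is not postcritical. Then there is no sequence of zeros $t_j\in\cA$ of $f^j(z)-w$, indexed by infinitely many $j$, such that $\delta_j:=-\log|u(t_j)|=O(d^{-j})$ and the different of $E(t_j)/E$ tends to $0$ in absolute value.
\end{lem}
\begin{proof}
Suppose there is one. We show that the $t_j$ are nearly double zeros, and then use an auxiliary differential polynomial, in the manner of Osgood's and Voloch's work on diophantine approximation over function fields. Put $\cK=F(X)$ and $z_j=f^j(z)$. By \eqref{lip}, $\|z_i\|_{\delta_j}=O(1)$ for $i\le j$.

\emph{Step 1.} Let $\Phi$ be the minimal polynomial of $u(t_j)$ over $E$. Then $(z_j-w)/\Phi(u)$ is analytic on $\cA$. Since $\deg\Phi\le h(z_j-w)=O(d^j)$, we have $\|\Phi(u)\|_{\delta_j}=e^{-\delta_j\deg\Phi}\gg1$. So the quotient is bounded at $t_j$. As $\Phi'(u(t_j))$ lies in the different, $\partial(z_j-w)(t_j)\to0$.

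\emph{Step 2.} Fix $k$. Put $H(T)=f^k(T)-w$ and $H_1(T,U)=H^\partial(T)+H'(T)U$, where $H^\partial$ is obtained by applying $\partial$ to the coefficients. Since $H$ is separable, $\cK[T,U]/(H,H_1)$ has dimension $d^k$. So the ideal $(H,H_1)$ contains a polynomial $Q_k\ne0$ of degree $O(d^{k/2})$.

Put $R=Q_k(z_{j-k},\partial z_{j-k})$. This is a combination of $z_j-w$ and $\partial(z_j-w)$ with coefficients bounded at $t_j$, so $R(t_j)\to0$. Moreover $h(R)\le Cd^{j-k/2}+O_k(1)$ with $C$ independent of $k$. Let $\varpi$ be a uniformizer of $E$. For $k$ large and then $j$ large, we have $h(R)\delta_j<-\log|\varpi|$. If $R\ne0$, each of its zeros and poles has degree at most $h(R)$ over $E$, so none lies on the circle of $t_j$. Thus $|R(t_j)|=\|R\|_{\delta_j}\ge|\varpi|\,\|R\|_0$. For every large $k$, we conclude that
\begin{equation}\label{ode}
\|Q_k(z_{j-k},\partial z_{j-k})\|_0\to0\quad\text{ as }j\to\infty.
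\end{equation}

\emph{Step 3.} Fix a nonprincipal ultrafilter on the set of indices $j$. Let $\Omega$ be the ring of sequences in $\cK$ that are bounded for $\|\cdot\|_0$, modulo those tending to $0$ along the ultrafilter. It is a field containing $\cK$, and $\partial$ acts on it. Let $T_k\in\Omega$ be the class of $(z_{j-k})_j$, and put $U_k=\partial T_k$. Then
\[
T_k=f(T_{k+1}),\qquad U_k=dT_{k+1}^{d-1}U_{k+1}+1,
\]
and $Q_k(T_k,U_k)=0$ for large $k$, by \eqref{ode}.

We claim that $T_0$, and hence every $T_k$, is transcendental over $\cK$. Let $S\in\cK[T]$ be monic. For $\Lambda\ge1$, convexity and \eqref{lip} give $d^jG(\Lambda\delta_j)\ge\Lambda g_w(t_j)$, and $g_w(t_j)\to g_w(\xi)>0$. So for a large fixed $\Lambda$ we have $\|S(z_j)\|_{\Lambda\delta_j}\ge1$ for all large $j$. The bound on slopes gives $\|S(z_j)\|_0\gg1$, which proves the claim.

\emph{Step 4.} For large $k$, the element $U_k$ is thus algebraic over $\cK(T_k)$. Its degree is non-increasing in $k$, hence eventually constant. Write $S_k(T_k)$ for the mean of its conjugates, where $S_k\in\cK(T)$. The minimal polynomial of $U_k$ divides $Q_k$, so $\deg S_k=O(d^{k/2})$. Once the degree has become constant,
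\begin{equation}\label{recursion}
S_k(T^d+c)=dT^{d-1}S_{k+1}(T)+1.
\end{equation}
If $S_k$ had a finite pole $b$, then $S_{k+l}$ would have a pole at each of the at least $d^{l-1}$ points of $f^{-l}(b)$, which is too many. So $S_k$ is a polynomial. If $\deg S_k\ge2$, then \eqref{recursion} gives $\deg S_{k+l}-1=d^l(\deg S_k-1)$, which is again too large. So $S_k=aT+b$. Now \eqref{recursion} gives $ac+b=1$ and $S_{k+1}=(a/d)T$. The same conclusion for $k+1$ and $k+2$ yields $ac/d=1=ac/d^2$, which is absurd.
\end{proof}

\section{Primitive zeros}

Fix wandering points $0,\beta_1,\dots,\beta_s$ with distinct grand orbits. The aim of this section is the following result.

\begin{prop}\label{primitive}
Fix $1\le i\le s$, an integer $j$, an element $\zeta\in\mu_d\setminus\{1\}$ and an integer $C\ge1$. For all large $m$, the function $a_{m+j}-\zeta f^m(\beta_i)$ has a simple zero $t$ such that:
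\begin{enumerate}
\item[(a)] $t$ is not a pole of $c,\beta_1,\dots,\beta_s$, and $h_0(t)>0$;
\item[(b)] $P_{\gamma',n'}(t)\ne0$ whenever $\gamma'=\zeta'f^{m'}(\beta_l)$ is a root with $l\ne i$, $l\geq 1$ and $m',n'\le m+C$.
\end{enumerate}
\end{prop}

Write the function as $P_N=f^N(x)-\zeta f^N(y)$, where $x$ and $y$ are fixed iterates of $0$ and $\beta_i$. We are free to replace $x,y$ by $f^k(x),f^k(y)$, which only shifts $N$. Where $x$ and $y$ are large, put
\[
\rho=\phi(x)/\phi(y).
\]
In that region $P_N$ and $\rho^{d^N}-\zeta$ have the same zeros, with the same multiplicities. Schmidt \cite{Schmidt} used this link between merging orbits and roots of unity for a fixed polynomial. We first find a region in which $\rho$ takes suitable values.

\begin{lem}\label{three}
After replacing $x,y$ by $f^k(x),f^k(y)$ for some $k$, one of the following holds.
\begin{enumerate}
\item[(I)] For some archimedean $v$, there is a point of $X_v$ where $|\rho|=1$, near which $x,y$ are large and $\rho$ is nonconstant.
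\item[(II)] There is a point $\fq$ at which $x,y$ are $\fq$-adically large and $\rho=\rho_0+\rho_eu^e+\cdots$, where $e\ge1$, $\rho_0\rho_e\ne0$, and $\rho_0$ is not a root of unity.
\item[(III)] For some finite $v$, there is a type~2 point $\xi\in X_v$ near which $x,y$ are large, such that $\rho(\xi)$ is the Gauss point.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma$ be the set of poles of $c$ and $\beta_i$. Call $t\notin\Sigma$ a \emph{collision} if $\Delta_N=f^N(x)-f^N(y)$ vanishes at $t$ for some $N$. At a collision $g_x=g_y$, and $\rho$, if defined, takes a value in $\mu_{d^\infty}=\bigcup_N\mu_{d^N}$. Since $\Delta_N\ne0$, the function $\rho$ is nowhere locally equal to a constant in $\mu_{d^\infty}$.

We claim there are infinitely many collisions. At $\fq\in\Sigma$ we have $\max(\lambda_x,\lambda_y)>0$, and $\Delta_N$ has a pole of order $\gg d^N$ for large $N$. This is clear if $\lambda_x\ne\lambda_y$. Otherwise it follows from $|\Delta_N|_\fq=|f^N(y)|_\fq\,|\rho^{d^N}-1|_\fq$, because $\ord_\fq(\rho^{d^N}-1)$ is finite and equals either $0$ or $\ord_\fq(\rho-\rho(\fq))$. On the other hand,
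\[
\Delta_{N+1}=\Delta_N\prod_{1\ne\eta\in\mu_d}\bigl((1-\eta)f^N(x)+\eta\Delta_N\bigr),
\]
and for $t\notin\Sigma$ the order of $f^N(x)$ at $t$ is bounded, by Lemma~\ref{mult}. So $\ord_t\Delta_N=O(N)$, and the claim follows.

If $g_{x,v}>0$ at some collision for some archimedean $v$, then (I) holds.

Suppose that for infinitely many $v$ there is a collision $t$ with $g_{x,v}(t)>0$. For infinitely many of them, $t$ lies in the residue disc of one $\fq\in\Sigma$. By \eqref{disc} we have $\lambda_x=\lambda_y>0$ there, so $\rho=\rho_0+\rho_eu^e+\cdots$ with $\rho_0\rho_e\ne0$. For almost all these $v$ we get $0<|\rho_0-\rho(t)|_v<1$, with $\rho(t)\in\mu_{d^\infty}$. If $\rho_0$ were a root of unity of order $r$, this would force $v\mid rd$. So (II) holds.

In the remaining case, only finitely many places, all finite, contribute to the heights $h_x(t)=h_y(t)$ of collisions. By Proposition~\ref{gap}, there are $v$ and $\epsilon>0$ such that $g_{x,v}\ge\epsilon$ at infinitely many collisions. Let $\xi$ be an accumulation point of these in the compact space $X_v$. Either $g_x(\xi)=g_y(\xi)>0$, or $\xi\in\Sigma$ and $\lambda_x=\lambda_y>0$. In both cases we may arrange that $\rho$ is analytic and nonconstant near $\xi$. So $\rho(\xi)$ is an accumulation point of roots of unity, and the only such point is the Gauss point. Hence $\xi$ has type~2, and (III) holds.
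\end{proof}

\begin{proof}[Proof of Proposition~\ref{primitive}]
The zeros constructed below avoid the poles and have $g_{0,v}>0$ at some place, so (a) will hold. Say that $t$ is \emph{shared with} $\beta_l$ if (b) fails for $l$. In that case
\begin{equation}\label{ratio}
g_{\beta_l}(t)=d^{n'-m'}g_0(t).
\end{equation}
Suppose that $z$ is a fixed iterate of $\beta_l$, that $x$ and $z$ are large at $t$, and that $g_z(t)=g_x(t)$. Put $\sigma=\phi(z)/\phi(x)$. After enlarging $C$ by a constant, a shared $t$ then satisfies
\begin{equation}\label{torsion}
\sigma(t)^M=1,\qquad M=d^{N+C}.
\end{equation}
By Lemma~\ref{mahler}, the functions $\rho$ and $\sigma$ are multiplicatively independent. We now take the three cases of Lemma~\ref{three} in turn.

\smallskip
\emph{Case} (I). Choose a compact analytic arc $t(\theta)$, avoiding the poles, on which $\rho=e^{2\pi\sqrt{-1}\theta}$ and $d\rho\ne0$. The zeros of $P_N$ on it are simple, and their parameters $\theta$ form a progression of step $d^{-N}$ inside $d^{-N-1}\Z$.

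Shrink the arc so that, for each $l\ne i$, the continuous function $g_{\beta_l}/g_0$ either avoids $d^\Z$ or is a constant in $d^\Z$. In the first case no zero on the arc is shared with $\beta_l$. In the second case we can choose $z$ and $x$ so that $\sigma=e^{2\pi\sqrt{-1}\psi(\theta)}$ with $\psi$ real-analytic. Shrinking again, either $\psi''$ has no zeros or $\psi$ is affine.

If $2s$ consecutive zeros are all shared, then three of them, $\theta_1,\theta_2,\theta_3$, are shared with the same $\beta_l$. Following Jarn\'ik, consider the determinant with rows $(1,\theta_k,\psi(\theta_k))$. By \eqref{torsion} it lies in $d^{-2N-C-1}\Z$. It also equals $\frac12\psi''(\theta)\prod_{k<k'}(\theta_{k'}-\theta_k)=O(d^{-3N})$ for some $\theta$. For large $N$ it vanishes, so $\psi$ is affine. Its coefficients are rational, since it has rational values at $\theta_1$ and $\theta_2$. This contradicts the independence of $\rho$ and $\sigma$.

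\smallskip
\emph{Case} (II). By \eqref{disc} and \eqref{ratio}, for almost all $v$ a point of the residue disc of $\fq$ can be shared with $\beta_l$ only if $\lambda_{\beta_l}/\lambda_0\in d^\Z$. For each such $l$ we obtain a series $\sigma=\sigma_0+\cdots$ with $\sigma_0\ne0$. Let $\cV$ be a finite set of places, containing the archimedean ones, outside which \eqref{disc} holds, these series and $\rho$ are integral, and $d,e,\rho_0,\rho_e$ and the $\sigma_0$ are units.

Let $v\notin\cV$ satisfy $|\rho_0^{d^N}-\zeta|_v<1$. By Hensel's lemma there is $\omega$ with $\omega^{d^N}=\zeta$ and $|\rho_0-\omega|_v=|\rho_0^{d^N}-\zeta|_v\neq 0$. So there is a point $t_v$ in the punctured disc with
\[
\rho(t_v)=\omega,\qquad|u(t_v)|_v^e=|\rho_0^{d^N}-\zeta|_v.
\]
It is a simple zero of $P_N$, because $|d\rho/du|_v=|u|_v^{e-1}$ on the disc. With the usual weights on places, Gelfond's bound for linear forms in logarithms gives
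\begin{equation}\label{mass}
\sum_{v\notin\cV}\log^+|\rho_0^{d^N}-\zeta|_v^{-1}=(h_{\rm Weil}(\rho_0)+o(1))\,d^N,
\end{equation}
and $h_{\rm Weil}(\rho_0)>0$. It suffices to show that the $v$ for which $t_v$ is shared with a given $\beta_l$ contribute $o(d^N)$ to \eqref{mass}.

Suppose first that $\rho_0^a\sigma_0^b=1$ with $(a,b)\ne0$. The series $\tau=\rho^a\sigma^b$ has constant term $1$ but is not $1$. After enlarging $\cV$, we have $0<|\tau(t_v)-1|_v<1$. So $\tau(t_v)\notin\mu_{d^\infty}$, and $t_v$ is not shared with $\beta_l$.

Suppose next that $\rho_0$ and $\sigma_0$ are multiplicatively independent. Corvaja and Zannier \cite{CZ} prove that then
\[
\sum_v\log^+\min\bigl(|\rho_0^M-1|_v^{-1},|\sigma_0^M-1|_v^{-1}\bigr)=o(M).
\]
If $t_v$ is shared with $\beta_l$, then by \eqref{torsion} both $|\rho_0^M-1|_v$ and $|\sigma_0^M-1|_v$ are at most $|u(t_v)|_v$. So the term of $v$ in \eqref{mass} is at most $e$ times its term in this sum, as required.

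\smallskip
\emph{Case} (III). Choose $\omega_N$ with $\omega_N^{d^N}=\zeta$ and with order divisible by $d^N$. These roots of unity tend to the Gauss point, and $\rho$ is finite and open near $\xi$. So there are points $t_N\to\xi$ with $\rho(t_N)=\omega_N$. A nonzero analytic function has no zeros in a small neighborhood of $\xi$, so $t_N$ is a simple zero of $P_N$ for large $N$.

Suppose that infinitely many $t_N$ are shared with one $\beta_l$, and keep only these. Let $E/F_v$ be a finite extension over which the neighborhoods of $\xi$ used below are defined. Then $\omega_N\in E(t_N)$, so $[E(t_N):E]\gg d^N$.

Assume first that $g_{\beta_l}(\xi)>0$. By \eqref{ratio}, the difference $n'-m'$ is eventually constant. So \eqref{torsion} holds at $t_N$ for a fixed $\sigma$ with $|\sigma(\xi)|=1$. Let $\tau=\rho^a\sigma^b$ with $(a,b)\ne0$. If $|\tau-1|<1$ at $\xi$, then the roots of unity $\tau(t_N)$ eventually lie in a disc of radius less than $1$, hence in a finite set. This makes $\tau$ a constant root of unity, contrary to independence. So $|\tau-1|=1$ at $\xi$. By Jensen's formula, $\tau-1$ has $O(|a|+|b|)$ zeros in a fixed neighborhood of $\xi$.

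Now we argue as in Liardet's treatment of torsion points on curves. By the pigeonhole principle, there is $(a,b)\ne0$ with $|a|,|b|\le\sqrt M$ and $\tau(t_N)=1$. Then $\tau-1$ vanishes at all conjugates of $t_N$ over $E$. So $d^N\ll d^{N/2}$, a contradiction.

Finally assume that $g_z(\xi)=0$, where $z=\beta_l$. Take a small neighborhood of $\xi$ made of discs and annuli, free of poles. On the discs $g_z=0$ by the maximum principle, whereas $g_z(t_N)>0$ by \eqref{ratio}. So we may assume that all $t_N$ lie in one annulus $\cA$. The function $\rho$ is invertible on $\cA$ and has absolute value $1$ at $\xi$ and at $t_N$, so its reduction is constant on $\cA$. Thus the $\omega_N$ all have the same reduction, which forces $d$ to be a power of the residue characteristic $p$.

After shrinking $\cA$, we then have $|\rho-1|=|u|^e$ on $\cA$, with $e\ge1$. Therefore
\[
-\log|u(t_N)|=-e^{-1}\log|\omega_N-1|=O(d^{-N}).
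\]
By \eqref{lip} and \eqref{ratio}, we get $d^{n'-m'}\ll d^{-N}$. Since $m'\le N+O(1)$, it follows that $n'$ is bounded and $m'=N+O(1)$. In particular $\zeta'\ne1$. Passing to a subsequence, $w=\zeta'^{-1}a_{n'}$ is fixed. It is not postcritical, $g_w(\xi)>0$, and $t_N$ is a zero of $f^{m'}(z)-w$. The fields $E(t_N)$ contain $p$-power roots of unity of order tending to infinity, so their differents tend to $0$. This contradicts Lemma~\ref{wild}.
\end{proof}

\section{Ramification and Galois theory}

Let $B$ and an ordering of the layers be as in Section~\ref{wreath}. The following is a version of \cite[Section 7]{BDGHT}.

\begin{defn}
A point $t\in X(\Qbar)$ is \emph{good} for $(\gamma,n)$ if it is not a pole of $c$ or of an element of $B$, it is a simple zero of $P_{\gamma,n}$, and it is not a zero of $P_{\gamma',n'}$ for any earlier layer $(\gamma',n')$.
\end{defn}

\begin{prop}\label{galois}
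Suppose that for every monic irreducible factor $R\in K[x]$ of $f^{n-1}(x)-\gamma$, the function $R(c)$ vanishes at a point that is good for $(\gamma,n)$. Then $(\gamma,n)$ is maximal.
\end{prop}
\begin{proof}
Let $L$ be the field of the earlier layers, and let $t$ be a good zero of $R(c)$. Up to a constant, the discriminant of $f^{n'}(x)-\gamma'$ is a product of powers of $P_{\gamma',1},\dots,P_{\gamma',n'}$. So $L/K$ is unramified at $t$. Fix a place of $L$ over $t$. By \eqref{P}, there is exactly one vertex $y$ of level $n-1$ for which $y-c$ is not a unit there. This $y$ is a root of $R$, and $y-c$ is a uniformizer. The inertia group in $\Gal(L(f^{-n}(\gamma))/L)$ is therefore the group of rotations at $y$. Conjugating, we obtain the rotations at all roots of $R$.
\end{proof}

\section{Proof of the Main Theorem}

Suppose $0\notin\Gamma(B)$. In each grand orbit that meets $B$, choose one forward iterate of a point of $B$, periodic if possible. Replacing $B$ by the set of these points leaves $G(B)$ unchanged and can only enlarge $A(B)$. So we assume that $B$ consists of wandering points $\beta_1,\dots,\beta_s$ and some periodic points, all with distinct grand orbits.

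To a root $\gamma=\zeta f^m(\beta_i)$ we attach the integer $m$, and to a preperiodic root we attach $m=0$. Given a constant $C_0$, order the layers by $\max(m,n+C_0)$, breaking ties first by $n$ and then arbitrarily.

\begin{prop}\label{good}
If $C_0$ is large, all but finitely many layers have a good point. For each fixed root $\gamma$, the number of good points for $(\gamma,n)$ is $(1+o(1))d^n\hh(0)$ as $n\to\infty$.
\end{prop}
\begin{proof}
Let $S$ be a finite set containing the poles, the exceptions in Proposition~\ref{gap}, and the points where two of the finitely many periodic points and preperiodic roots of $\Gamma(B)$ agree. Choose an integer $C_1$ with $d^{C_1}\ge1/\epsilon$. We begin with two observations.

First, a zero $t\notin S$ of $P_{\gamma,n}$ has $h_0(t)=0$ if $\gamma$ is preperiodic. If instead $\gamma=\zeta f^m(\beta_i)$, then $h_i(t)=d^{n-m}h_0(t)$, so $h_0(t)>0$. By the choice of $S$, the critical orbit at $t$ meets the preperiodic roots at most once. Hence for preperiodic $\gamma$ every simple zero outside $S$ is good, and Lemma~\ref{simple} settles this case.

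Second, a point $t$ with $h_0(t)>0$ is a zero of at most one $P_{\gamma,n}$ with $\gamma\in\Gamma(\beta_i)$. Indeed, suppose that $a_n=\zeta f^m(\beta_i)$ and $a_{n'}=\zeta'f^{m'}(\beta_i)$ at $t$, with $m\le m'$. Comparing heights gives $n-m=n'-m'$. If $m<m'$, then $a_{n'}=f^{m'}(\beta_i)\ne0$ at $t$, so $\zeta'=1$, which is impossible for a root with $m'>0$. So the two layers coincide.

Now let $\gamma=\zeta f^m(\beta_i)$. A simple zero $t\notin S$ of $P_{\gamma,n}$ that is not good must be a zero of an earlier $P_{\gamma',n'}$ with $\gamma'=\zeta'f^{m'}(\beta_l)$ and $l\ne i$. Then $h_l(t)=d^{n'-m'}h_0(t)$. We count such $t$.

Suppose $n-m>C_1$. Proposition~\ref{gap} for the pairs $(0,l)$ and $(0,i)$ gives $\epsilon\le h_l(t)/h_i(t)\le1/\epsilon$. So $k=(n-m)-(n'-m')$ satisfies $|k|\le C_1$. The ordering gives $n'\le n$, so at $t$ we have
\[
f^{m+1}(\beta_i)=a_{n+1}=f^{m+1+k}(\beta_l).
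\]
The two ends are distinct functions of degree $O(d^m)$, so there are $O(d^m)$ such $t$. By Lemma~\ref{simple}, there are $(1+o(1))d^n\hh(0)$ good points as $n-m\to\infty$.

Suppose $m-n>\max(C_0,C_1)$. The pairs $(i,l)$ and $(i,0)$ now give $\epsilon\le h_l(t)/h_0(t)\le1/\epsilon$, so $|n'-m'|\le C_1$. The ordering gives $n'\le m-C_0$. All such $P_{\gamma',n'}$ together have $O(d^{m-C_0})$ zeros, with a constant independent of $C_0$. We choose $C_0$ so that this number is less than $\frac12d^m\hh(\beta_i)$ for every $i$. By Lemma~\ref{simple}, there is a good point once $m-n$ is large.

Only finitely many values of $n-m$ remain. For each of them, every earlier layer has $m',n'\le m+O(1)$. Proposition~\ref{primitive} and the two observations give a good point for all large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{necessary}, (2) implies (1). Assume (1), and order the layers as in Proposition~\ref{good}.

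For all but finitely many roots $\gamma$, every layer $(\gamma,n)$ has a good point. All these layers are maximal, by induction on $n$: if the first $n-1$ are maximal, then $f^{n-1}(x)-\gamma$ is irreducible, and Proposition~\ref{galois} applies.

Let $\gamma$ be one of the other roots. By Proposition~\ref{stable}, there is $k$ such that the irreducible factors of $f^{n-1}(x)-\gamma$, for $n>k$, are the polynomials $R(f^{n-1-k}(x))$ with $R$ a monic irreducible factor of $f^k(x)-\gamma$. We have
\[
P_{\gamma,n}=\prod_RR(a_{n-k}),\qquad h(R(a_{n-k}))\le\deg R\cdot d^{n-k}\hh(0)+O(1).
\]
If one of these factors had no good zero, there would be at most $(1-d^{-k})d^n\hh(0)+O(1)$ good points. For large $n$ this contradicts Proposition~\ref{good}. So $(\gamma,n)$ is maximal for large $n$, by Proposition~\ref{galois}. Proposition~\ref{index} finishes the proof.
\end{proof}

\section{The critical case}

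The following lemma is due to Gleason and Epstein (see \cite{Epstein}). We include the short proof.

\begin{lem}\label{gleason}
As polynomials in $c$, the functions $a_n$ and $a_n-\zeta a_m$, where $1\le m<n$ and $1\ne\zeta\in\mu_d$, have degree $d^{n-1}$ and simple roots.
\end{lem}
\begin{proof}
They are monic, so their roots are algebraic integers. Their derivatives are congruent to $1$ and $1-\zeta$ modulo $d$. This suffices except for $a_n+a_m$ with $d=2$. In that case half of the derivative is congruent to $1+a_{n-1}+a_{m-1}$ modulo $2$. At a root we have $a_{n-1}^2+a_{m-1}^2=-2c$, so this quantity is a unit above $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}]
Partition the layers into the blocks
\[
\{(\zeta a_m,n),(\zeta^{-1}a_n,m)\}\quad(m<n),\qquad\{(0,n)\}\cup\{(\zeta a_n,n):\zeta\ne1\}\quad(m=n).
\]
Order the blocks by $n$, then by $m$, then arbitrarily. This respects the order of the levels in each tree. Within a block, the functions $P$ are constant multiples of a single polynomial, $a_n-\zeta a_m$ or $a_n$.

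We claim that each of these polynomials has a root $t$ that is not a root for any earlier block. For $m<n$, Lemma~\ref{gleason} and a degree count give a root of $a_n-\zeta a_m$ at which $a_k\ne\zeta a_m$ for $m\le k<n$. There $a_m\ne0$, so $a_m\ne a_n$, and $a_{m+1}$ is the first periodic point of the critical orbit. Hence no $a_k$ with $k\geq1$ vanishes, and an equation $a_{n'}=\zeta'a_{m'}$ with $m'<n'$ and $\zeta'\ne1$ forces $m'=m$, $\zeta'=\zeta$ and $n'\ge n$. For $m=n$, take a root of $a_n$ at which $0$ has exact period $n$. There $a_{n'}=\zeta'a_{m'}$ forces $a_{m'}=0$, so $n'>m'\ge n$. This proves the claim.

We now show by induction that, on each initial segment of blocks, the Galois group is the whole group defined by \eqref{relations}. One inclusion is Proposition~\ref{necessary}. Consider a new block. As in Proposition~\ref{galois}, an inertia group at $t$ is trivial on the earlier blocks, and it consists of the simultaneous rotations, by a common $\eta\in\mu_d$, at one vertex for each layer of the new block.

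No earlier block contains two layers from the trees that occur in the new block. By induction, the Galois group therefore maps onto the product of the full groups of the earlier levels of these trees. In particular it is transitive on the tuples of vertices just considered. The conjugates of the inertia group thus give the simultaneous rotations at all such tuples. These generate all products of rotations on which the characters of the block agree, which completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (a), necessity holds in every degree by \cite[Proposition 3.2]{BDGHT}. Let $\beta$ be neither periodic nor postcritical. If $0\notin\Gamma(\beta)$, apply Theorem~\ref{main} and the surjection $A(\beta)\to W_\beta$. Otherwise $\beta$ is a vertex of the tree at some root $\gamma$ of $\Gamma(0)$. By Theorem~\ref{critical}, the Galois group of this tree over $\Qbar(c)$ is $W_\gamma$. Over $K$ it therefore has finite index in the stabilizer of $\beta$, and this stabilizer maps onto $W_\beta$.

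In (b), the group $G(\beta)$ is open in $\prod_\gamma W_\gamma$, so it contains the product of all but finitely many factors. This gives the second claim. The product of the factors with roots $\beta$ and $\zeta f^k(\beta)$, $k<m$, is the stabilizer of $\beta$ in $W_{f^m(\beta)}$, which has index $d^m$. For large $m$, the image of $G(\beta)$ in this product has index $[A(\beta):G(\beta)]$.
\end{proof}

\end{document}
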